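\documentclass[envcountsame,letterpaper]{llncs}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\hn}{\operatorname{hn}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Exact covers in partial cubes: a short proof that the hull number is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albenque and Knauer that the hull number
problem is NP-complete for partial cubes. Given an instance of Exact Cover by
3-Sets on $3k$ elements, we take the subgraph of the hypercube induced by the
triples and their subsets. Its hull sets of size at most $k$ are precisely the
exact covers. The argument needs neither gadgets nor any structure theory of
partial cubes.

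The same construction recovers the stronger statement for region graphs of
polyhedra cut by hyperplanes. It also yields hardness for median graphs and,
unless $\mathrm{P}=\mathrm{NP}$, excludes approximation within a constant factor
in partial cubes.
\end{abstract}

\section{Introduction}

The aim of this note is to derive the NP-completeness of the hull number problem
in partial cubes directly from the definitions. The idea is that a covering
problem turns into a hull number problem once the given family of sets is closed
under taking subsets.

The \emph{hypercube} $Q^X$ on a finite set $X$ has the subsets of $X$ as vertices,
two of them being adjacent if they differ in one element. The distance between
$A$ and $B$ in $Q^X$ is the size of their symmetric difference $A\sd B$. A
\emph{partial cube} is a graph isomorphic to a subgraph $G$ of a hypercube such
that $d_G(A,B)=|A\sd B|$ for all vertices $A,B$ of $G$. The study of these graphs
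goes back to Graham and Pollak~\cite{GP}.

\medskip
A set of vertices of a connected graph $G$ is \emph{convex} if no shortest path
between two of its members leaves it. We write $\conv(H)$ for the least convex set
containing $H$, and call $H$ a \emph{hull set} if $\conv(H)=V(G)$. The minimum size
$\hn(G)$ of a hull set is the \emph{hull number}, a parameter due to Everett and
Seidman~\cite{ES}. Deciding whether $\hn(G)\leq k$ is NP-complete for general
graphs~\cite{DGKPS}, bipartite graphs~\cite{ACGNSS} and chordal graphs~\cite{BDPR}.
Bandelt, Chepoi and Eppstein~\cite{BCE} determined the hull number of squaregraphs,
a class of planar partial cubes, and proved hardness for the related problem of
generating a median graph by taking medians.

NP-completeness for partial cubes is the main theorem of Albenque and
Knauer~\cite{AK}, whose proof is the only previous one we know of. They first
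characterize partial cubes by partitions of the edges into cuts, and deduce that
the hull sets are the sets meeting both sides of each of these cuts. They then
reduce from satisfiability with at most three occurrences per variable, using a
graph on the clauses and two kinds of variable gadgets. That the result is a
partial cube rests on a case analysis of its cuts. The proof below needs none of
these steps.

Our construction has several precursors. The graphs we use are the
\emph{daisy cubes} of Klav\v{z}ar and Mollard~\cite{KM}, and we repeat their short
argument that they are partial cubes. In hindsight, the graph built in~\cite{AK}
is a particular daisy cube, and the two facts on hull sets that we prove are easy
special cases of the criterion given there. Knauer and Nisse~\cite{KN} proposed to
encode a hitting set instance by vertices of a hypercube and to extend these to a
partial cube of polynomial size with the same optimum. They left open whether this
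can be done. Our observation is that for vertices with boundedly many elements it
suffices to add their subsets, and that this case already gives NP-hardness.

\medskip
The note is organized as follows. Section~\ref{sec:families} contains the one
lemma we need, and Section~\ref{sec:NP} deduces the theorem together with its
version for region graphs. Section~\ref{sec:more}, on which the theorem does not
depend, treats median graphs and approximation. Section~\ref{sec:con} mentions two
questions that the method does not reach.

\section{Partial cubes and set families}\label{sec:families}

Let $\T$ be a family of sets whose union is a finite non-empty set $X$. Denote by
$G_\T$ the subgraph of $Q^X$ induced by
\[
 V_\T:=\{A \mid A\subseteq T \text{ for some } T\in\T\}.
\]
Note that $\emptyset$ and all singletons of $X$ are vertices of $G_\T$.

\begin{lemma}\label{lem:main}
The graph $G_\T$ is a partial cube. Moreover, for $H\subseteq V_\T$:
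\begin{itemize}
 \item[(i)] if $H$ is a hull set, then its members cover $X$;
 \item[(ii)] if $H$ is a partition of $X$ into at least two sets, then $H$ is a
 hull set.
\end{itemize}
\end{lemma}
\begin{proof}
To go from a vertex $A$ to a vertex $B$, delete the elements of $A\setminus B$ one
by one, and then insert those of $B\setminus A$. Every set on the way is contained
in $A$ or in $B$, so this is a path of length $|A\sd B|$ in $G_\T$. Hence $G_\T$ is
a partial cube. Counting the contribution of each element gives
\[
 |A\sd C|+|C\sd B|=|A\sd B|+2\,|(A\cap B)\setminus C|+2\,|C\setminus(A\cup B)|,
\]
and therefore, for all $A,B,C\in V_\T$,
\begin{equation}\label{eq:between}
 C\text{ lies on a shortest $(A,B)$-path}
 \iff A\cap B\subseteq C\subseteq A\cup B.
\end{equation}

\noindent $(i)$: Let $x\in X$. By~\eqref{eq:between}, the vertices not containing
$x$ form a convex set. This set misses the vertex $\{x\}$, so it cannot include a
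hull set. Thus some member of $H$ contains $x$.

\smallskip
\noindent $(ii)$: Every $A\in H$ is disjoint from some other $B\in H$, so
by~\eqref{eq:between} all subsets of $A$ belong to $\conv(H)$. In particular,
$\emptyset$ and all singletons do. Any other vertex is the union of two smaller
vertices, and so belongs to $\conv(H)$ by~\eqref{eq:between} and induction on its
size.
\end{proof}

\section{NP-completeness via exact covers}\label{sec:NP}

We can now prove the result of Albenque and Knauer.

\begin{theorem}[\cite{AK}]\label{thm:NP}
The problem of deciding whether $\hn(G)\leq k$, for an input consisting of a
partial cube $G$ and an integer $k$, is NP-complete.
\end{theorem}
\begin{proof}
The problem is in NP: one computes $\conv(H)$ in polynomial time by adding, as long
as possible, a new vertex $w$ with $d_G(u,w)+d_G(w,v)=d_G(u,v)$ for two vertices
$u,v$ already present. For hardness we use Exact Cover by 3-Sets, which is
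NP-complete~\cite[Problem SP2]{GJ}.

\begin{quote}
\begin{description}
\item[X3C:]
\item[Instance:] A set $X$ of $3k$ elements and a family $\T$ of $3$-element
subsets of $X$.
\item[Question:] Are there $k$ members of $\T$ that partition $X$?
\end{description}
\end{quote}

We may assume that $k\geq 2$ and that $\T$ covers $X$, all other instances being
trivial. The partial cube $G_\T$ has at most $8|\T|$ vertices and can be built in
polynomial time. We show that the answer to X3C is positive if and only if
$\hn(G_\T)\leq k$.

If $k$ members of $\T$ partition $X$, they form a hull set by
Lemma~\ref{lem:main}$(ii)$.

Conversely, let $H$ be a hull set with $|H|\leq k$. Its members have at most three
elements each, and by Lemma~\ref{lem:main}$(i)$ they cover all $3k$ elements of $X$.
Hence $H$ consists of $k$ disjoint triples. These belong to $\T$, as does every
triple in $V_\T$.
\end{proof}

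Albenque and Knauer also obtain hardness for a geometric subclass of partial
cubes. Let $P$ be a polyhedron and $\mathcal{H}$ a finite set of hyperplanes.
Deleting the hyperplanes from $P$ leaves connected components called
\emph{regions}. They are the vertices of the \emph{region graph} of
$(P,\mathcal{H})$, in which two regions are adjacent if just one member of
$\mathcal{H}$ separates them. For our graphs, a single type of inequality gives such
a representation.

\begin{corollary}[\cite{AK}]\label{cor:region}
Theorem~\ref{thm:NP} remains true for region graphs, even if $P$ and $\mathcal{H}$
are given along with the graph.
\end{corollary}
\begin{proof}
Take $X$ and $\T$ as in the preceding proof. Let $\mathcal{H}$ consist of the
coordinate hyperplanes of $\mathbb{R}^X$, and define $P$ by the $O(|X|^4)$
inequalities
\[
 \sum_{x\in N}y_x\leq 0
 \qquad\text{for all } N\subseteq X \text{ with } |N|\leq 4
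 \text{ and } N\notin V_\T .
\]
For $A\subseteq X$, let $R_A$ be the set of points of $P$ whose coordinates are
positive on $A$ and negative on $X\setminus A$. These sets are convex in
$\mathbb{R}^X$, so the non-empty ones are the regions.

If $A\notin V_\T$, then $A$ contains one of the sets $N$: take $A$ itself if
$|A|\leq 3$, and any four of its elements otherwise. Hence $R_A$ is empty. If
$A\in V_\T$, then $|A|\leq 3$ and every $N$ has an element outside $A$. Hence $R_A$
contains the point with coordinates $1$ on $A$ and $-4$ elsewhere. Finally, two
regions $R_A$ and $R_B$ are separated by exactly $|A\sd B|$ hyperplanes. The region
graph is thus $G_\T$.
\end{proof}

\section{Median graphs and approximation}\label{sec:more}

Other choices of $\T$ give further results. A connected graph is \emph{median} if
for any three vertices $u,v,w$ exactly one vertex lies simultaneously on a shortest
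$(u,v)$-path, a shortest $(v,w)$-path and a shortest $(u,w)$-path. The graphs in the
next proof are the \emph{simplex graphs} of Bandelt and van de Vel~\cite{BV}, who
showed that they are median. We include the verification.

\begin{corollary}\label{cor:median}
Theorem~\ref{thm:NP} remains true for median graphs of diameter at most~$6$.
\end{corollary}
\begin{proof}
It is NP-complete to decide whether the vertex set $X$ of a $K_4$-free graph $F$ can
be partitioned into triangles~\cite[Theorem~3.7 and the comment on Problem
GT15]{GJ}. This is the case of X3C in which $\T$ is the set of triangles of $F$. As
before we assume that $\T$ covers $X$, and we delete the edges of $F$ that lie in no
triangle. Then $V_\T$ is the set of all cliques of $F$, including the empty one. They
have at most three elements, so $G_\T$ has diameter at most $6$.

Given $A,B,C\in V_\T$, let $M$ consist of the elements that lie in at least two of
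them. It is the unique set satisfying the inclusions in~\eqref{eq:between} for each
of the pairs $(A,B)$, $(B,C)$ and $(A,C)$. Any two elements of $M$ lie together in
one of $A,B,C$. Hence $M$ is a clique, i.e., a vertex of $G_\T$, and $G_\T$ is median.
\end{proof}

Since Lemma~\ref{lem:main} does not restrict the sizes of the sets, we also get:

\begin{corollary}\label{cor:approx}
Unless $\mathrm{P}=\mathrm{NP}$, there is no constant $c$ for which a
polynomial-time algorithm finds a hull set of size at most $c\cdot\hn(G)$ in every
partial cube $G$.
\end{corollary}
\begin{proof}
Trevisan~\cite{Tre} showed that, unless $\mathrm{P}=\mathrm{NP}$, Set Cover with sets
of size at most $b$ cannot be approximated in polynomial time within a factor
$\ln b-O(\ln\ln b)$. Given $c$, fix $b$ such that this factor exceeds $c$. Let $\T$
be such an instance, with union $X$. We may assume $X\notin\T$. The graph $G_\T$ has
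at most $2^b|\T|$ vertices.

By Lemma~\ref{lem:main}$(i)$, enlarging each member of a hull set $H$ to a member of
$\T$ gives a cover of size at most $|H|$. Conversely, if $T_1,\ldots,T_r\in\T$ cover
$X$, then the non-empty sets among the $T_i\setminus(T_1\cup\dots\cup T_{i-1})$
partition $X$. There are at least two of them because $X\notin\T$, so they form a
hull set by Lemma~\ref{lem:main}$(ii)$. Thus $\hn(G_\T)$ is the minimum size of a
cover, and the algorithm would approximate Set Cover on these instances within the
factor $c$.
\end{proof}

\section{Conclusions}\label{sec:con}

On the graphs $G_\T$ the hull number problem is Set Cover, and this accounts for its
hardness in partial cubes. The construction gives no control over planarity, and
for sets of bounded size it forces the hull number to be linear in $|X|$. It
therefore does not address the following questions:

\begin{itemize}
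 \item Can the hull number of a planar partial cube be computed in polynomial time,
 as conjectured in~\cite{AK}?
 \item How hard is it to decide whether $\hn(G)\leq k$ for a partial cube $G$ and
 $k\leq\log|V(G)|$? This was raised in~\cite{KN}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AK}
M.~Albenque and K.~Knauer, \emph{Convexity in partial cubes: the hull number},
Discrete Math. \textbf{339} (2016), 866--876. arXiv:1309.5724.

\bibitem{ACGNSS}
J.~Araujo, V.~Campos, F.~Giroire, N.~Nisse, L.~Sampaio, and R.~Soares,
\emph{On the hull number of some graph classes},
Theoret. Comput. Sci. \textbf{475} (2013), 1--12.

\bibitem{BCE}
H.-J.~Bandelt, V.~Chepoi, and D.~Eppstein,
\emph{Combinatorics and geometry of finite and infinite squaregraphs},
SIAM J. Discrete Math. \textbf{24} (2010), 1399--1440. arXiv:0905.4537.

\bibitem{BV}
H.-J.~Bandelt and M.~van de Vel,
\emph{Embedding topological median algebras in products of dendrons},
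Proc. London Math. Soc. (3) \textbf{58} (1989), 439--453.

\bibitem{BDPR}
S.~Bessy, M.~C.~Dourado, L.~D.~Penso, and D.~Rautenbach,
\emph{The geodetic hull number is hard for chordal graphs},
SIAM J. Discrete Math. \textbf{32} (2018), 543--547.

\bibitem{DGKPS}
M.~C.~Dourado, J.~G.~Gimbel, J.~Kratochv\'{\i}l, F.~Protti, and J.~L.~Szwarcfiter,
\emph{On the computation of the hull number of a graph},
Discrete Math. \textbf{309} (2009), 5668--5674.

\bibitem{ES}
M.~G.~Everett and S.~B.~Seidman, \emph{The hull number of a graph},
Discrete Math. \textbf{57} (1985), 217--223.

\bibitem{GJ}
M.~R.~Garey and D.~S.~Johnson,
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness},
W.~H.~Freeman, 1979.

\bibitem{GP}
R.~L.~Graham and H.~O.~Pollak, \emph{On the addressing problem for loop switching},
Bell System Tech. J. \textbf{50} (1971), 2495--2519.

\bibitem{KM}
S.~Klav\v{z}ar and M.~Mollard, \emph{Daisy cubes and distance cube polynomial},
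European J. Combin. \textbf{80} (2019), 214--223. arXiv:1705.08674.

\bibitem{KN}
K.~Knauer and N.~Nisse, \emph{Computing metric hulls in graphs},
Discrete Math. Theor. Comput. Sci. \textbf{21} (2019), no.~1, \#11.
arXiv:1710.02958.

\bibitem{Tre}
L.~Trevisan,
\emph{Non-approximability results for optimization problems on bounded degree
instances}, Proc. 33rd ACM Symposium on Theory of Computing, 2001, pp.~453--461.

\end{thebibliography}

\end{document}
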